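\documentclass{article}
\def\Ref#1{(\ref{#1})}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\noindent{\large\bf Classification of the multi-species models solvable through the generalized empty interval method, and a matrix-valued extension}

\vskip 2 cm

\begin{abstract}
\noindent Reaction-diffusion systems with any number $p$ of species on a one-dimensional lattice are studied. All nearest-neighbor systems solvable through the generalized empty interval method with a real covector are determined, without any symmetry assumption, and their rates are parametrized explicitly. Each of them is mapped onto a single-species system by a random relabeling of the sites. The method is then extended to matrix-valued covectors, which escape this reduction. The sizes $d_j$ of the inequivalent irreducible interacting covectors of any system are shown to satisfy $\sum_j d_j^2\leq p$. Equality gives the densities of all species, and every solution of $\sum_j d_j^2=p$ occurs. For particles which hop and fuse on contact, the method reaches all densities if and only if the fusion is associative. A four-species system is solved for which no scalar covector works.
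\end{abstract}
\begin{center}{\bf PACS numbers:} 05.40.-a, 02.50.Ga\end{center}
\end{titlepage}
\newpage

\section{Introduction}
Away from equilibrium there is no counterpart of the Gibbs distribution, and much of what is known comes from particular models. In one dimension, where fluctuations invalidate the rate equations, exactly solvable reaction-diffusion models have therefore received much attention \cite{Sch,HOS}. Solvability often means that the evolution equations of some family of observables close. This imposes linear conditions on the rates. As stressed in \cite{Kar}, the difficulty with several species is to find the nonnegative solutions of these conditions.

In the empty interval method the observables are the probabilities that blocks of sites are vacant \cite{BDb}. The single-species nearest-neighbor models to which it applies were found in \cite{AKA,AK2}. Related interval functions have been used for aggregation \cite{Sp}, for the Potts model \cite{Mb}, and for further single-species reactions \cite{MB}. In probability theory such functions appear as duality functions. Dualities of product form for two-state systems were studied in \cite{SL,Su}, and dualities based on commutative monoids in \cite{LS}. Interval dualities also underlie the Pfaffian formulas for coalescing and annihilating walks \cite{GPTZ,PTZ}. Two-state systems with an idempotent, reflection-symmetric two-site operator were classified in \cite{PPTWZ}.

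Aghamohammadi, Alimohammadi, and Khorrami \cite{AAK} formulated the generalized empty interval method for $p$ species. Its observables are products, over a block, of one linear combination of the number operators, specified by a covector. They obtained closure conditions, solved them for one species with left-right symmetry, and gave two-species examples. They also noted that the method generally yields only one combination of the densities, and they proposed the multi-species classification as a problem. Conditions for longer-range interactions followed in \cite{AK1}. To our knowledge the classification has remained open.

In this article it is carried out for every $p$ and every real covector, and the method is extended so that it can yield all densities. Section 2 fixes the notation and the closure conditions. In section 3 the single-species case is solved without symmetry. In section 4 every solvable multi-species system is reduced to a single-species one (Result 1), and all such systems are parametrized (Result 2). In section 5 matrix-valued covectors are introduced, and a bound on their number and sizes is proved (Result 3). In section 6 systems of fusing particles are treated, and the bound is shown to be sharp (Result 4). Section 7 contains concluding remarks, and two calculations are collected in the appendix.

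\section{Closed equations for the interval observables}
Each site $i\in\mathbb Z$ is in a state $\eta_i\in\Sigma$, where $\Sigma$ has $p+1$ elements. An adjacent pair $xy$ turns into $x'y'$ with a rate $w(xy\to x'y')\geq0$. The null reaction $xy\to xy$ may be given any rate, as it has no effect. We let the Hamiltonian act on observables, so that it is the transpose of the one in \cite{AAK}:
\begin{equation}\label{H}
(Hf)(x,y)=\sum_{x',y'}w(xy\to x'y')\,[f(x',y')-f(x,y)],\qquad
\mathcal H=\sum_iH_{i,i+1}.
\end{equation}
Then ${\rm d}\langle f\rangle/{\rm d}t=\langle\mathcal Hf\rangle$ for every observable $f$ depending on finitely many sites.

A covector is a nonconstant function $a$ on $\Sigma$. Put $a_i:=a(\eta_i)$ and
\begin{equation}\label{E}
\mathcal E_{k,n}:=a_ka_{k+1}\cdots a_{k+n-1},\qquad\mathcal E_{k,0}:=1.
\end{equation}
The covector, or the system, is called solvable if each $\mathcal H\mathcal E_{k,n}$ is a finite linear combination of the observables \Ref{E}. This is the case if and only if there are constants $\lambda$, $\mu_{\rm L,R}$, $\nu_{\rm L,R}$, $\theta_{\rm L,R}$ and a function $\phi$ on $\Sigma$ such that
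\begin{align}\label{loc}
H(1\otimes a)&=\theta_{\rm L}+\mu_{\rm L}\,1\otimes a+\nu_{\rm L}\,a\otimes a+1\otimes\phi,\nonumber\\
H(a\otimes1)&=\theta_{\rm R}+\mu_{\rm R}\,a\otimes1+\nu_{\rm R}\,a\otimes a-\phi\otimes1,\nonumber\\
H(a\otimes a)&=\lambda\,a\otimes a+a\otimes\phi-\phi\otimes a.
\end{align}
Necessity is shown in the appendix. For sufficiency, apply $\mathcal H$ to a product of $a_i$'s on distinct sites. Each factor is replaced by $\phi$ through its left bond and by $-\phi$ through its right bond, so $\phi$ drops out. With $\mu:=\mu_{\rm L}+\mu_{\rm R}$, what remains for $n\geq1$ is
\begin{align}\label{ev}
\mathcal H\mathcal E_{k,n}={}&\theta_{\rm L}\mathcal E_{k+1,n-1}+\nu_{\rm L}\mathcal E_{k-1,n+1}+\theta_{\rm R}\mathcal E_{k,n-1}+\nu_{\rm R}\mathcal E_{k,n+1}\nonumber\\
&+[\mu+(n-1)\lambda]\,\mathcal E_{k,n}.
\end{align}
This is the evolution equation of \cite{AAK}, whose conditions are \Ref{loc} with $\phi=0$. The terms containing $\phi$ are telescoping terms of the usual kind, and they are needed if the classification is to be complete. On a ring of $N$ sites, \Ref{loc} gives \Ref{ev} for $n<N$, together with $\mathcal H\mathcal E_{1,N}=N\lambda\mathcal E_{1,N}$.

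In sections 3 and 4 the covector is real. Dividing it by a component of largest modulus, we may assume that
\begin{equation}\label{norm}
\max a=1,\qquad\min a=q,\qquad-1\leq q<1.
\end{equation}

\section{Classification of the single-species systems, without left-right symmetry}
Name the two states so that $a(\emptyset)=1$ and $a(A)=q$. The twelve reactions are
\begin{align}\label{rates}
\emptyset\emptyset&\to A\emptyset,\;\emptyset A,\;AA,&&\hbox{with rates }e_1,\;e_2,\;e_0,\nonumber\\
AA&\to\emptyset A,\;A\emptyset,\;\emptyset\emptyset,&&\hbox{with rates }c_1,\;c_2,\;c_0,\nonumber\\
A\emptyset&\to\emptyset\emptyset,\;AA,\;\emptyset A,&&\hbox{with rates }g_1,\;b_2,\;h_1,\nonumber\\
\emptyset A&\to\emptyset\emptyset,\;AA,\;A\emptyset,&&\hbox{with rates }g_2,\;b_1,\;h_2.
\end{align}
It is shown in the appendix that \Ref{loc} is equivalent to
\begin{align}\label{S}
c_0&=-q(h_1+h_2+qe_0),\nonumber\\
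c_1+c_2&=(1+q)(h_1+h_2)-q(e_1+e_2),\nonumber\\
g_j&=c_j+q(b_j-e_j)-(1+q)(h_j+qe_0),\qquad j=1,2,
\end{align}
and that the coefficients in \Ref{ev} are
\begin{align}\label{coef}
\nu_{\rm L}&=h_1+b_2-e_2-e_0,\qquad\theta_{\rm L}=h_2+q(b_1-e_1-qe_0),\nonumber\\
\nu_{\rm R}&=h_2+b_1-e_1-e_0,\qquad\theta_{\rm R}=h_1+q(b_2-e_2-qe_0),\nonumber\\
\lambda&=-(1-q)[e_1+e_2+(1+q)e_0],\nonumber\\
\mu&=-\theta_{\rm L}-\theta_{\rm R}-\nu_{\rm L}-\nu_{\rm R}-(1-q)(e_1+e_2+2e_0).
\end{align}
The nonnegative solutions of \Ref{S} are the following.

\medskip\noindent{\bf i)} $0<q<1$. The first equation forces $c_0=h_j=e_0=0$, and the second then forces $c_j=e_j=0$. The rates $b_1,b_2\geq0$ are arbitrary, and $g_j=qb_j$. These are biased voter models.

\medskip\noindent{\bf ii)} $q=0$. Now $c_0=0$ and $g_1+g_2=0$, so that $g_j=0$ and $c_j=h_j$. The seven rates $e_0$, $e_j$, $b_j$, $h_j$ are arbitrary. This is the family of the conventional method \cite{AKA,AK2}.

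\medskip\noindent{\bf iii)} $q=-r$, with $0<r\leq1$. Choose $e_0,e_j,h_j\geq0$ with $h_1+h_2\geq re_0$, and put $c_0=r(h_1+h_2-re_0)$. Choose $c_1,c_2\geq0$ with the sum prescribed in \Ref{S} and with
\begin{equation}
\gamma_j:=c_j+re_j+(1-r)(re_0-h_j)\geq0.
\end{equation}
The choice $c_j=re_j+(1-r)h_j$ is always allowed. Finally choose $0\leq b_j\leq\gamma_j/r$, and put $g_j=\gamma_j-rb_j$. This family has eight parameters, and contains systems with all twelve rates positive.

\medskip
Equating the rates with indices 1 and 2 gives the five-parameter family of \cite{AAK}, where $q=(\xi-1)/(\xi+1)$ and the names of the two states are interchanged. One can take $\phi=0$ exactly when $g_1-qb_2=g_2-qb_1$. So the systems of class {\bf i)} with $b_1\neq b_2$ are solvable, although they violate the conditions of \cite{AAK}.

\section{Classification of the multi-species systems}
\subsection{Reduction to one species}
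In \cite{AAK} it was observed that a system is effectively single-species if its covector takes only two values. This restriction can be removed by identifying the states at random. The construction is a multi-state relative of the thinning of \cite{SL}, and an intertwining in the sense of \cite{RP}.

Denote the states $\emptyset$ and $A$ of section 3 by their values $1$ and $q$. Give a site in the state $x$ the label $\sigma\in\{1,q\}$ with probability $\Lambda(x,\sigma)$, independently of the other sites, where
\begin{equation}\label{Lam}
\Lambda(x,1)=\frac{a(x)-q}{1-q},\qquad\Lambda(x,q)=\frac{1-a(x)}{1-q}.
\end{equation}
The mean label is $a(x)$. We use the same letter for tensor powers of $\Lambda$. A function $f$ of finitely many labels is a polynomial of degree at most one in each of them. Its average $\Lambda f$ over the labels is therefore the same polynomial in the $a_i$'s. In particular, $\mathcal E_{k,n}=\Lambda(\sigma_k\cdots\sigma_{k+n-1})$.

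Fix two representative states $\hat1,\hat q\in\Sigma$ with $a(\hat\sigma)=\sigma$. For the moment allow reactions on $m$ adjacent sites. Given $H$, let $G$ be the single-species Hamiltonian with the rates
\begin{equation}\label{G}
w_G(\boldsymbol\sigma\to\boldsymbol\sigma')=\sum_{\mathbf z\in\Sigma^m}w(\hat{\boldsymbol\sigma}\to\mathbf z)\,\Lambda(\mathbf z,\boldsymbol\sigma'),
\end{equation}
and let $\mathcal G$ be the sum of its translates.

\medskip\noindent{\bf Result 1.} {\it Let $a$ satisfy \Ref{norm}. For every $m$, the closed interval equations realized by $m$-site systems with the covector $a$ are exactly those realized by single-species $m$-site systems with the covector $(1,q)$. If $m=2$ and $a$ is solvable, then moreover}
\begin{equation}\label{int}
e^{t\mathcal H}\Lambda=\Lambda\,e^{t\mathcal G}.
\end{equation}

The rates \Ref{G} are nonnegative. Since $(\Lambda f)(\hat\sigma)=f(\sigma)$, they satisfy
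\begin{equation}\label{res}
(\mathcal Gf)(\sigma)=(\mathcal H\Lambda f)(\hat\sigma).
\end{equation}
Hence any identity $\mathcal H\Lambda f=\Lambda f'$ implies $\mathcal Gf=f'$, and every closed interval equation is such an identity. Conversely, let $G$ be any single-species Hamiltonian, and let $T$ exceed the moduli of its diagonal elements. The rates $w(\mathbf z\to\hat{\boldsymbol\sigma})=[\Lambda(G+T)](\mathbf z,\boldsymbol\sigma)$ are nonnegative, have the total $T$, and give $H\Lambda=\Lambda G$. This proves the first assertion.

Now let $m=2$, and apply $\mathcal H$ to a product of $a_i$'s on any finite set of sites. The function $\phi$ cancels as before. By \Ref{loc}, a bond can otherwise only remove a factor, keep the product, or add a factor at a site not yet present. So $\mathcal H\Lambda f$ is always of the form $\Lambda f'$, and \Ref{res} gives $\mathcal H\Lambda f=\Lambda\mathcal Gf$. For finite-range systems with finitely many states per site, the functions of finitely many sites form a core for the generator \cite[Theorem I.3.9]{Lig}. As $\Lambda$ is a contraction in the supremum norm, the identity extends to the domain of $\mathcal G$. Then $e^{(t-s)\mathcal H}\Lambda e^{s\mathcal G}f$ is independent of $s$, which proves \Ref{int}.

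Thus the correlation $\langle a_{i_1}\cdots a_{i_n}\rangle$ on arbitrary distinct sites equals, at all times, that of a system of section 3 started from the relabeled initial state. For instance, the second two-species example of \cite{AAK} has $a=(1,\xi,0)$ with $0<\xi<1$, and $\lambda=0$. By \Ref{coef}, it is mapped onto coalescing walks with hopping rates $h_j=\theta$ and branching rates $b_j=\nu-\theta$.

\subsection{The list of all rates}
We return to $m=2$. For a function $\phi$ on $\Sigma$, put $\Phi(x,1)=-\Phi(x,q)=\phi(x)/(1-q)$. For a single-species Hamiltonian $G$, define the $(p+1)^2\times4$ matrix
\begin{equation}\label{M}
M:=(\Lambda\otimes\Lambda)\,G+\Lambda\otimes\Phi-\Phi\otimes\Lambda.
\end{equation}
Its rows sum to zero.

\medskip\noindent{\bf Result 2.} {\it The nearest-neighbor systems solvable with a covector satisfying \Ref{norm} are exactly those obtained in the following three steps.

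{\rm 1.} Choose $G$ in the class {\bf i)}, {\bf ii)}, or {\bf iii)} which belongs to $q$.

{\rm 2.} Choose $\phi$ with $\phi(\hat1)=\phi(\hat q)=0$ and
\begin{align}\label{bounds}
-\min(e_1,b_1)&\leq\frac{\phi(x)}{1-q}\leq\min(e_2,b_2),\qquad\hbox{if }a(x)=1,\nonumber\\
-\min(g_2,c_2)&\leq\frac{\phi(x)}{1-q}\leq\min(g_1,c_1),\qquad\hbox{if }a(x)=q.
\end{align}
On the states with $q<a(x)<1$, $\phi$ is arbitrary.

{\rm 3.} For each pair $xy$, choose a number $T_{xy}$ and nonnegative rates to all pairs other than the four pairs $\hat\sigma\hat\tau$, in such a way that the remaining four rates
\begin{align}\label{four}
w(xy\to\hat\sigma\hat\tau)={}&M(xy,\sigma\tau)+T_{xy}\,\Lambda(x,\sigma)\Lambda(y,\tau)\nonumber\\
&-{\sum_{x'y'}}'w(xy\to x'y')\,\Lambda(x',\sigma)\Lambda(y',\tau)
\end{align}
are nonnegative. The primed sum runs over the chosen rates.

Step {\rm 3} is possible after any choices in steps {\rm 1} and {\rm 2}. The coefficients in \Ref{ev} are those of $G$, given by \Ref{coef}.}

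\medskip
To prove this, we first show that solvability is equivalent to
\begin{equation}\label{HM}
H(\Lambda\otimes\Lambda)=M
\end{equation}
for some solvable $G$ and some $\phi$ vanishing at the representatives. Acting on the functions $1$, $\sigma_2$, $\sigma_1$, and $\sigma_1\sigma_2$, the last two terms of \Ref{M} produce $0$, $1\otimes\phi$, $-\phi\otimes1$, and $a\otimes\phi-\phi\otimes a$, respectively. So if $G$ satisfies \Ref{loc} with a function $\phi_G$, then \Ref{HM} says precisely that $H$ satisfies \Ref{loc} with the same constants and the function $\phi+\Lambda\phi_G$. Conversely, let $H$ satisfy \Ref{loc} with a function $\psi$. Evaluation at the representatives shows that the Hamiltonian \Ref{G} satisfies \Ref{loc} with $\phi_G(\sigma)=\psi(\hat\sigma)$. Then \Ref{HM} holds with $\phi=\psi-\Lambda\phi_G$.

The row $xy$ of \Ref{HM} is \Ref{four}, with $T_{xy}$ the total rate out of $xy$. Conversely, summing \Ref{four} over $\sigma$ and $\tau$ shows that $T_{xy}$ is this total rate. So it remains to decide when \Ref{four} has a nonnegative solution. It is necessary that
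\begin{equation}\label{tan}
M(xy,\sigma\tau)\geq0\qquad\hbox{whenever }\Lambda(x,\sigma)\Lambda(y,\tau)=0.
\end{equation}
This is also sufficient, since one can take the primed rates to be zero and $T_{xy}$ to be large.

Let a bar denote the opposite label, and suppose that $\Lambda(x,\sigma)=0$, that is, $a(x)=\bar\sigma$. Then
\begin{equation}
M(xy,\sigma\tau)=\Lambda(y,\tau)\,[G(\bar\sigma\tau,\sigma\tau)-\Phi(x,\sigma)]+\Lambda(y,\bar\tau)\,G(\bar\sigma\bar\tau,\sigma\tau).
\end{equation}
The last term is nonnegative, and it vanishes for $y=\hat\tau$. So this expression is nonnegative for all $y$ if and only if the bracket is nonnegative. When $x$ is on the second site, one finds in the same way $G(\tau\bar\sigma,\tau\sigma)+\Phi(x,\sigma)\geq0$. With the names \Ref{rates}, these inequalities are \Ref{bounds}. This proves Result 2.

For $q<0$ all the inequalities can be made strict, by taking $G$ with positive rates, $\phi=0$, small primed rates, and large $T_{xy}$. There are then 8 parameters in $G$, $p-1$ in $\phi$, and $(p+1)^2-4$ for each pair. Since $H$ determines $G$ and $\phi$, the solvable systems for a given $a$ form a cone of dimension $(p+1)^4-4(p+1)^2+p+7$. For two species this is 54, out of 72 rates.

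\section{Matrix-valued covectors}
By Result 1, a real covector only sees a single-species system. To get beyond this, let the $a(x)$'s be complex $d\times d$ matrices, and let \Ref{E} be the ordered product. We call $a$ solvable if \Ref{ev} holds with complex scalar coefficients. For $d=1$ this agrees with section 2, as the necessity argument in the appendix also holds over $\mathbb C$. The relations \Ref{loc} remain sufficient if $f\otimes f'$ is read as the matrix product $f(x)f'(y)$. Every matrix element of $\langle\mathcal E_{k,n}\rangle$ then obeys the same equation as before, so the known methods of solution still apply.

A covector is {\it irreducible} if its matrices have no common nontrivial invariant subspace. A solvable covector is {\it interacting} if $(\nu_{\rm L},\nu_{\rm R})\neq(0,0)$. Otherwise the equation for $n=1$ closes by itself, and the longer intervals are not needed to solve it. The covectors $a$ and $\kappa SaS^{-1}$, with $\kappa\neq0$ and $S$ invertible, are called {\it equivalent}. This change divides $\nu_{\rm L,R}$ by $\kappa$.

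\medskip\noindent{\bf Result 3.} {\it Let $a^{(1)},\dots,a^{(s)}$, of sizes $d_1,\dots,d_s$, be inequivalent irreducible interacting covectors of one nearest-neighbor system. Their coefficients in \Ref{ev} may differ. Then all their matrix elements and the constant function are linearly independent on $\Sigma$, so that
\begin{equation}\label{burn}
\sum_{j=1}^sd_j^2\leq p.
\end{equation}
If equality holds, the density of every species is a linear combination of $1$ and the matrix elements of the $\langle\mathcal E^{(j)}_{k,1}\rangle$'s. In that case every irreducible solvable covector of the system is equivalent to some $a^{(j)}$.}

\medskip
The proof uses only \Ref{ev} for $n=1$. With $\theta:=\theta_{\rm L}+\theta_{\rm R}$, this reads
\begin{align}\label{one}
&[H(1\otimes a)](x,y)+[H(a\otimes1)](y,z)\nonumber\\
&\qquad=\theta+\mu\,a(y)+\nu_{\rm L}\,a(x)a(y)+\nu_{\rm R}\,a(y)a(z).
\end{align}
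Fix a state $o$, and put $\Delta(x):=a(x)-a(o)$.

First consider one irreducible interacting covector, and let $J\neq0$ be the span of the $\Delta(x)$'s. By \Ref{H}, the left-hand side of \Ref{one} lies in $J$. Suppose that $\nu_{\rm L}\neq0$; the case $\nu_{\rm R}\neq0$ is its mirror image. Taking differences in $x$ gives $J\,a(y)\subset J$. Taking differences in $y$ gives
\begin{equation}
\mu X+\nu_{\rm L}\,a(x)X+\nu_{\rm R}\,Xa(z)\in J\qquad\hbox{for all }X\in J,
\end{equation}
and hence $a(x)\,J\subset J$. By Burnside's theorem \cite{Lam}, an irreducible set of complex matrices generates, together with the identity, the full matrix algebra. So $J$ is a nonzero two-sided ideal of this simple algebra, and
\begin{equation}\label{full}
\hbox{the matrices }\Delta(x)\hbox{ span all }d\times d\hbox{ matrices}.
\end{equation}
In particular, no nontrivial combination of the $d^2$ matrix elements of $a$ is constant.

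To compare different covectors, define the following operators on the $(p+1)$-dimensional space of functions on $\Sigma$. They depend only on $H$:
\begin{align}\label{BC}
(B_xf)(y)&:=[H(1\otimes f)](x,y)-[H(1\otimes f)](o,y),\nonumber\\
(C_zf)(y)&:=[H(f\otimes1)](y,z)-[H(f\otimes1)](y,o).
\end{align}
They annihilate the constants. Applied to each element of a solvable covector, they give, by \Ref{one},
\begin{equation}\label{eig}
B_xa=\nu_{\rm L}\,\Delta(x)\,a,\qquad C_za=\nu_{\rm R}\,a\,\Delta(z).
\end{equation}

Rescale each $a^{(j)}$ with $\nu_{\rm L}\neq0$ so that $\nu_{\rm L}=1$. By \Ref{eig}, the elements of any one column span a $d_j$-dimensional space invariant under the $B_x$'s. On the row vector of coefficients, $B_x$ acts as right multiplication by $\Delta(x)$. By \Ref{full}, this space is a simple module for the algebra generated by the $B_x$'s, and the action is not zero. The span $F_j$ of all elements of $a^{(j)}$ is a direct sum of $d_j$ copies of this module.

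Suppose that two such covectors $a$ and $a'$ give isomorphic modules. After a conjugation one has $\Delta'(x)=\Delta(x)$ for all $x$, so $K:=a'-a$ is a constant matrix. Then \Ref{eig} gives $0=B_xK=\Delta(x)K$ for all $x$, and \Ref{full} gives $K=0$. Inequivalent covectors therefore give non-isomorphic simple modules.

The common kernel $Z_B$ of the $B_x$'s is a sum of one-dimensional modules with zero action. Sums of simple modules of distinct isomorphism types are linearly independent. So the sum of $Z_B$ and the $F_j$'s with $\nu_{\rm L}\neq0$ is direct.

The remaining $F_j$'s have $\nu_{\rm L}=0$ and $\nu_{\rm R}\neq0$, and lie in $Z_B$. The same argument, with rows and the $C_z$'s, shows that their sum with the common kernel $Z_C$ of the $C_z$'s is direct. Altogether, the sum
\begin{equation}
F_1\oplus\cdots\oplus F_s\oplus(Z_B\cap Z_C)
\end{equation}
is direct. The last space contains the constants, which proves the independence and \Ref{burn}.

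If equality holds, the $F_j$'s and the constants span all functions on $\Sigma$, including the number operators. A further irreducible interacting covector would violate \Ref{burn}. A non-interacting solvable covector would have its elements in $Z_B\cap Z_C$, which now consists of the constants only. This completes the proof.

The proof also shows how to find these covectors for a given $H$. Each type of simple submodule determines $\Delta$ up to equivalence, and \Ref{eig} then determines $a(o)$. So each type gives at most one candidate to be tested in \Ref{ev}.

\section{Systems of hopping and fusing particles}
Let $\emptyset\in\Sigma$ be the vacancy. Particles hop to the right and to the left with rates $D_{\rm R}$ and $D_{\rm L}$, where $D:=D_{\rm R}+D_{\rm L}>0$. When $x$ meets a right neighbor $y$, the outcome is $z$ with probability $\pi(x,y;z)$. With $\pi(x,\emptyset;x)=\pi(\emptyset,x;x)=1$, the reactions are
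\begin{align}\label{fus}
xy\to\emptyset z,\quad&\hbox{with rate }D_{\rm R}\,\pi(x,y;z),\nonumber\\
xy\to z\emptyset,\quad&\hbox{with rate }D_{\rm L}\,\pi(x,y;z).
\end{align}
The rule $x*y:=\sum_z\pi(x,y;z)\,z$ defines a bilinear product, with unit $\emptyset$, on the real vector space $\mathbb V$ with basis $\Sigma$. We extend covectors linearly to $\mathbb V$. A {\it representation} is a covector with $a(\emptyset)=1$ and $a(x*y)=a(x)a(y)$.

\medskip\noindent{\bf Result 4.} {\it {\rm(a)} The matrix elements of the solvable covectors of \Ref{fus} span, together with the constants, all functions on $\Sigma$ if and only if $*$ is associative.

{\rm(b)} For every real associative algebra $\mathcal A$ with unit and of dimension $p$, there is a $p$-species system \Ref{fus} with $\mathbb V\cong\mathbb R\oplus\mathcal A$. In particular, every solution of $\sum_jd_j^2=p$ is attained in \Ref{burn}.}

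\medskip
The sufficiency in (a) extends a familiar idea, that of following the total mass or parity in an interval \cite{Sp,Mb,Sn}. For a representation, the reactions conserve the mean of $a(x)a(y)$. Direct substitution gives \Ref{loc} with
\begin{equation}\label{fc}
\phi=\lambda=0,\quad\nu_{\rm L}=\theta_{\rm R}=D_{\rm R},\quad\nu_{\rm R}=\theta_{\rm L}=D_{\rm L},\quad\mu_{\rm L}=\mu_{\rm R}=-D.
\end{equation}
If $*$ is associative, left multiplication on $\mathbb V$ is a representation. It sends $\emptyset$ to $x$, so its elements include all the number operators.

For the necessity, let $a$ be any solvable covector, not necessarily irreducible. Assume that $D_{\rm R}>0$, the other case being the mirror image. With $o=\emptyset$, the first equation of \Ref{eig} becomes
\begin{equation}\label{nec}
D_{\rm R}\,[a(x*y)-a(y)]=\nu_{\rm L}\,\Delta(x)\,a(y).
\end{equation}
Putting $y=\emptyset$ shows that $\nu_{\rm L}\neq0$. After rescaling $a$ so that $\nu_{\rm L}=D_{\rm R}$, it also gives $\Delta(x)a(\emptyset)=\Delta(x)$. Then \Ref{nec} reads
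\begin{equation}
\Delta(x*y)=\Delta(x)+\Delta(y)+\Delta(x)\Delta(y).
\end{equation}
So $1+\Delta$ is a representation, and it differs from $a$ by a constant matrix. Representations and constants both vanish on $(x*y)*z-x*(y*z)$. If their elements span all functions, this vector is zero. This proves (a).

For (b), choose a basis $\beta_1,\dots,\beta_p$ of $\mathcal A$ whose sum is $-1$, and write $\beta_i\beta_j=\sum_lt_{ij}^l\beta_l$. Put $a(\emptyset)=1$ and $a(i)=\epsilon\beta_i$, with $\epsilon>0$. Up to a factor, the only linear relation among these $p+1$ elements is
\begin{equation}\label{rel}
\epsilon\,a(\emptyset)+\sum_la(l)=0.
\end{equation}
Define
\begin{equation}\label{pi}
\pi(i,j;l)=\kappa_{ij}+\epsilon t_{ij}^l,\qquad\pi(i,j;\emptyset)=\epsilon\kappa_{ij},\qquad
\kappa_{ij}:=\frac{1-\epsilon\sum_lt_{ij}^l}{p+\epsilon}.
\end{equation}
For each $i$ and $j$ these numbers add up to one, and they are positive for small $\epsilon$. By \Ref{rel}, $a(i*j)=a(i)a(j)$. The coefficients in \Ref{rel} have a nonzero sum, so the multiplicative map $x\mapsto(1,a(x))$ is an isomorphism from $\mathbb V$ to $\mathbb R\oplus\mathcal A$.

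Now take for $\mathcal A$ the direct sum of the algebras of real $d_j\times d_j$ matrices. Its blocks are irreducible representations, and no two are conjugate. By \Ref{fc} they are interacting and have the same $\nu_{\rm L,R}$, so no rescaling can relate them either. This proves (b).

For associative fusion the densities can be written down. Let the initial state be translation-invariant, and let $P_n(z,t)$ be the coefficient of $z$ in $\langle\eta_1*\cdots*\eta_n\rangle$ at time $t$. For $z\neq\emptyset$, \Ref{ev} and \Ref{fc} give
\begin{equation}
\dot P_n=D\,(P_{n+1}+P_{n-1}-2P_n),\qquad P_0=0.
\end{equation}
The right-hand side is a bounded operator on bounded sequences, so the bounded solution is unique. By the method of images it has the kernel $e^{-2Dt}[I_{n-m}(2Dt)-I_{n+m}(2Dt)]$, where $I_m$ is the modified Bessel function. Using $I_{m-1}(s)-I_{m+1}(s)=2mI_m(s)/s$, the density $P_1$ of the species $z$ is
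\begin{equation}\label{rho}
\rho_z(t)=\frac{e^{-2Dt}}{Dt}\sum_{m=1}^\infty m\,I_m(2Dt)\,P_m(z,0).
\end{equation}

As an example, take four species $A_{ij}$, with $i,j\in\{0,1\}$. The outcome of the fusion of $A_{ij}$ with a right neighbor $A_{kl}$ has the following probabilities.
\begin{equation}\label{ex}
\begin{array}{l|ccc}
&A_{il}&\hbox{each other species}&\emptyset\\\hline
i=k\hbox{ or }j=l&1/36&10/36&5/36\\
i\neq k\hbox{ and }j\neq l&5/12&2/12&1/12
\end{array}
\end{equation}
This is \Ref{pi} with $\epsilon=1/2$, for the covector with $a(\emptyset)=1$ and
\begin{align}
a(A_{00})&=-\frac14\begin{pmatrix}1&0\\1&0\end{pmatrix},&
a(A_{01})&=-\frac14\begin{pmatrix}0&1\\0&1\end{pmatrix},\nonumber\\
a(A_{10})&=-\frac14\begin{pmatrix}1&0\\-1&0\end{pmatrix},&
a(A_{11})&=-\frac14\begin{pmatrix}0&-1\\0&1\end{pmatrix}.
\end{align}
Indeed, these four matrices are linearly independent and add up to $-1/2$. One has $a(A_{ij})a(A_{kl})=\mp a(A_{il})/4$, with the upper sign for the first line of \Ref{ex} and the lower sign for the second.

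All four densities are given by \Ref{rho}. Since $d^2=4=p$, Result 3 shows that the system has no solvable scalar covector, real or complex. It is therefore outside the reach of the method of \cite{AAK}. By \Ref{burn}, four is the smallest number of species which admits an irreducible interacting covector with $d>1$.

\section{Concluding remarks}
For real covectors and nearest-neighbor interactions, the classification problem of \cite{AAK} has a complete answer. Only the ratio $q$ of the extreme components of the covector affects the possible interval equations. Every solvable system lies over one of three single-species families, and its rates are given by \Ref{four}. For longer ranges, additional species still produce no new interval equations, but the rates have not been listed here.

Matrix-valued covectors obey the same evolution equation and solve further models. The number of species limits their sizes through \Ref{burn}, and this bound is the only restriction when equality holds. No explicit list of all Hamiltonians with complex or matrix-valued covectors has been given. By Result 4, such a list would have to involve all finite-dimensional real associative algebras with unit. It would be interesting to know whether a bound like \Ref{burn} survives for longer-range interactions, or when the coefficients in \Ref{ev} are themselves matrices.

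\section{Appendix}
\subsection{Necessity of \Ref{loc}}
Let $a$ be a real or complex solvable covector, and put $U=H(1\otimes a)$, $V=H(a\otimes1)$, and $W=H(a\otimes a)$. Since $a$ is not constant, the products of $a_i$'s over different finite sets of sites are linearly independent. Solvability means that only intervals occur in $\mathcal H\mathcal E_{k,n}$.

For $n=1$, the function $U(\eta_0,\eta_1)+V(\eta_1,\eta_2)$ is a combination of such products on the sites $0,1,2$. No product contains both $a_0$ and $a_2$, because the mixed difference in $\eta_0$ and $\eta_2$ vanishes. Hence
\begin{align}
U&=\kappa_{\rm L}\,a\otimes1+\nu_{\rm L}\,a\otimes a+1\otimes\beta,\nonumber\\
V&=\kappa_{\rm R}\,1\otimes a+\nu_{\rm R}\,a\otimes a+(\theta+\mu a-\beta)\otimes1,
\end{align}
for some constants and some function $\beta$.

For $n=2$, the terms of $\mathcal H(a_1a_2)$ which involve the sites 0 and 3 are
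$$\kappa_{\rm L}a_0a_2+\nu_{\rm L}a_0a_1a_2+\kappa_{\rm R}a_1a_3+\nu_{\rm R}a_1a_2a_3.$$
The rest depends only on the sites 1 and 2, and must be a combination of $1$, $a_1$, $a_2$, and $a_1a_2$. Therefore $\kappa_{\rm L}=\kappa_{\rm R}=0$ and
\begin{equation}
W=a\otimes\beta-\beta\otimes a+t_0+t_1\,a\otimes1+t_2\,1\otimes a+\lambda\,a\otimes a.
\end{equation}

For $n=4$, the function $\beta$ cancels in $\mathcal H(a_1a_2a_3a_4)$. The terms which are not intervals are
$$t_0\,a_1a_4+(t_1+t_2)(a_1a_2a_4+a_1a_3a_4).$$
So $t_0=0$ and $t_2=-t_1$. This is \Ref{loc}, with $\phi=\beta+t_1$, $\theta_{\rm L}=-t_1$, $\theta_{\rm R}=\theta+t_1$, $\mu_{\rm L}=0$, and $\mu_{\rm R}=\mu$.

\subsection{Derivation of \Ref{S} and \Ref{coef}}
For two states, $U$, $V$, and $W$ are polynomials of degree at most one in each of $\sigma_1,\sigma_2\in\{1,q\}$. The function $\phi$ is a constant $\phi_0$ plus a multiple of $a$, and this multiple can be absorbed in $\mu_{\rm L,R}$. So \Ref{loc} says that $U$ has no term proportional to $\sigma_1$ alone, that $V$ has none proportional to $\sigma_2$ alone, and that
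\begin{equation}\label{Wf}
W=\lambda\sigma_1\sigma_2+\phi_0(\sigma_1-\sigma_2).
\end{equation}

Let $u(\sigma_1)$ and $v(\sigma_1)$ be the total rates with which the second site is filled and emptied:
$$u(1)=e_2+e_0,\quad u(q)=b_2+h_1,\quad v(1)=g_2+h_2,\quad v(q)=c_2+c_0.$$
Then $U=(v+qu)-\sigma_2(v+u)$. The condition on $U$ is that $v+qu$ be constant. Together with its mirror image, this reads
\begin{equation}\label{A1}
g_j-qb_j=c_j+c_0-h_j+q(h_{3-j}-e_j-e_0),\qquad j=1,2.
\end{equation}
Comparing coefficients gives $\nu_{\rm L}=u(q)-u(1)$ and $\theta_{\rm L}+\phi_0=v(1)+qu(1)$.

Write $e=e_1+e_2$, and similarly for $b$, $c$, $g$, and $h$. Put $\delta=1-q$ and $\ell=e+(1+q)e_0$. The values of $W$ are
\begin{align}\label{Wv}
W(1,1)&=-\delta\ell,&W(q,q)&=\delta\,[qc+(1+q)c_0],\nonumber\\
W(q,1)&=\delta\,(g_1-qb_2),&W(1,q)&=\delta\,(g_2-qb_1).
\end{align}
The form \Ref{Wf} implies $W(q,q)=q^2W(1,1)$ and $W(1,q)+W(q,1)=2qW(1,1)$. These two conditions are independent, so they define a two-dimensional space of functions and are equivalent to \Ref{Wf}. They read
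\begin{equation}\label{A2}
qc+(1+q)c_0=-q^2\ell,\qquad g-qb=-2q\ell.
\end{equation}
Adding the two equations \Ref{A1} turns the second equation of \Ref{A2} into
\begin{equation}
c+2c_0=(1-q)h-qe-2q^2e_0.
\end{equation}
This and the first equation of \Ref{A2} form a linear system for $c$ and $c_0$, with determinant $\pm(1-q)\neq0$. Its solution is given by the first two lines of \Ref{S}. Substituting $c_0$ in \Ref{A1} gives the third line. All these steps are reversible.

From \Ref{Wf} and \Ref{Wv}, $\lambda=-\delta\ell$ and $\phi_0=g_2-qb_1+q\ell$. Hence
$$\theta_{\rm L}=v(1)+qu(1)-\phi_0=h_2+q(b_1-e_1-qe_0),$$
and $\theta_{\rm R}$ and $\nu_{\rm R}$ follow by reflection. Evaluating \Ref{ev} for $n=1$ on the empty lattice gives $\mu$. Finally, $\phi_0=0$ is equivalent to $W(1,q)=W(q,1)$, that is, to $g_1-qb_2=g_2-qb_1$.

\end{document}
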